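\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\AMP}{\mathrm{AMP}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

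\title{Degree-$cn$ optimality of Approximate Message Passing\\ and the critical exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare polynomial estimators with Bayes Approximate Message Passing (AMP) in the spiked Wigner model with an i.i.d.\ prior. For subgaussian priors, Fu, Jones, Sohn and Wein (2026) proved that degree $o(n)$ cannot beat AMP when the AMP fixed point is stable, and that degree $o(n^{1/5})$ cannot when it is critical. We sharpen both statements to their optimal order. In the stable case there is a constant $c>0$ such that degree $cn$ gives no asymptotic improvement over AMP, and a finite fourth moment replaces the subgaussian assumption. In the critical case we raise the exponent from $1/5$ to $1/3$. No larger exponent holds for all priors: for every $\gamma>0$ there are bounded priors at the BBP threshold for which degree $n^{1/3+\gamma}$ beats AMP. Thus degree-$o(n)$ optimality is false without a stability condition. For the same priors, a polynomial-time algorithm beats every polynomial of degree $o(n^{1/3})$.

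The lower bounds rest on a cavity inequality for the low-degree correlation. The upper bound alternates entrywise squaring with spectral filters at geometrically increasing distances from the edge.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In several high-dimensional estimation problems, the most accurate efficient algorithm known is Bayes Approximate Message Passing (AMP)~\cite{DMM09,BM11}, although the posterior mean can be strictly more accurate. The low-degree framework~\cite{SW22,Wei25} tests whether such a gap is inherent by comparing AMP with polynomials of the data. Heuristically, degree $D$ corresponds to running time $\exp(\widetilde\Theta(D))$. We ask how large the degree must be before polynomials overtake AMP in the following model.

\begin{definition}[Spiked Wigner model]
Let $\theta_1,\dots,\theta_n$ be i.i.d.\ with law $\pi$. The observation is the symmetric matrix $Y$ with entries
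\[
 Y_{ij}=\theta_i\theta_j/\sqrt n+Z_{ij},
\]
where $(Z_{ij})_{i\le j}$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $\theta$.
\end{definition}

The prior is fixed as $n\to\infty$. We write $\Theta\sim\pi$, $\mu=\E\Theta$ and $\lambda=\E\Theta^2>0$, and we always assume $\E\Theta^4<\infty$. The error of a matrix-valued estimator $f$ is $\MSE(f)=n^{-2}\E\|f(Y)-\theta\theta^\top\|_F^2$. Let $\MMSE_{\le D}$ be its infimum over estimators whose entries are polynomials of degree at most $D$. The limiting error of Bayes AMP is expressed through the replica-symmetric potential
\[
 \Psi(q)=\frac{q^2}4-\frac{\lambda q}2+I(\Theta;\sqrt q\,\Theta+G),
\]
where $G\sim\mathcal N(0,1)$ is independent of $\Theta$. It equals
\[
 \MSE_\AMP=\lambda^2-q_*^2,\qquad q_*=\min\{q\ge0:\Psi'(q)=0,\ \Psi''(q)\ge0\}.
\]
The fixed point $q_*$ is called \emph{stable} if $\Psi''(q_*)>0$ and \emph{critical} if $\Psi''(q_*)=0$. We prove the following.

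\begin{theorem}\label{thm:main}
In the spiked Wigner model, the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\Psi''(q_*)>0$, or more generally that $\Psi'>0$ on some interval $(q_*,q_*+\eps_0)$. Then there is $c=c(\pi)>0$ such that
\[
 \MMSE_{\le cn}\ge\MSE_\AMP-o(1).
\]
\item If $\pi$ is subgaussian, then with no condition on $\Psi$, every sequence $D_n=o(n^{1/3})$ satisfies
\[
 \MMSE_{\le D_n}\ge\MSE_\AMP-o(1).
\]
\item For every $\gamma>0$ there is $\kappa_0$ with the following property. If $\pi$ has bounded support, $\mu=0$, $\lambda=1$ and $|\E\Theta^3|\ge\kappa_0$, then
\[
 \limsup_{n\to\infty}\MMSE_{\le n^{1/3+\gamma}}<\MSE_\AMP=1.
\]
For these priors there is also a randomized estimator $f$ with $\limsup\MSE(f)<1$ that uses one eigendecomposition and $n^{O(1)}$ arithmetic operations.
\end{enumerate}
\end{theorem}

Linear degree in (a) cannot be improved in general, since degree $O_\eps(n)$ comes within $\eps$ of the Bayes error for bounded priors at all but countably many signal strengths~\cite[Theorem~E.1]{FJSW26}. For subgaussian priors, (a) and the upper bound of~\cite[Theorem~1.2(b)]{FJSW26} give $\MMSE_{\le D}\to\MSE_\AMP$ throughout the range $\log n\ll D\le cn$.

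Part (c) shows that $1/3$ is the largest exponent for which (b) is true, and that the hypothesis in (a) cannot be dropped. It applies, for example, to a standardized $\mathrm{Bernoulli}(p)$ prior with $p$ small. The priors with $\mu=0$ and $\lambda=1$ are those at the BBP threshold, and they are all critical. For subgaussian priors of this kind, the expansion in~\cite{GWSV11} gives $\Psi'(q)=\frac14(2-(\E\Theta^3)^2)q^2+O(q^3)$. So when $(\E\Theta^3)^2<2$, and in particular when $\pi$ is symmetric, beating AMP takes linear degree, whereas for very skewed priors it takes degree close to $n^{1/3}$.

Parts (b) and (c) also give a natural problem on which polynomial time is more powerful than degree $o(n^{1/3})$. The example is not robust to noise: scaling the prior to any fixed $\lambda<1$ brings back the hypothesis of (a). This lack of robustness is the reason that~\cite{FJSW26} left open the computational complexity of the critical case.

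We do not determine the best constant in (a), or the degree threshold of an individual prior that violates its hypothesis. In particular, we do not know whether degree $o(n)$ can beat AMP at a critical point with $q_*>0$.

\paragraph{Comparison with previous work.}
Montanari and Wein~\cite{MW25} proved that AMP is optimal among constant-degree polynomials when $\mu\ne0$, and Li~\cite{Li26} reached degree $o(n^{1/60})$ for subgaussian priors. Sohn and Wein~\cite{SoW25} treated $\mu=0$, $\lambda\le1$ up to degree $n^c$. The closest work is that of Fu, Jones, Sohn and Wein~\cite{FJSW26}, who obtained $o(n)$ in the stable case and $o(n^{1/5})$ in the critical case, both for subgaussian priors. Their stable result says that the gain over AMP at degree $cn$ tends to zero with $c$. Part (a) says that this gain is exactly zero for small $c$, and it also covers heavy tails and some critical points.

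Our lower bound borrows from~\cite{FJSW26} the idea of applying a Stein--cumulant identity, which goes back to Barbour~\cite{Bar86}, one vertex at a time. The auxiliary Gaussian channel appears in both~\cite{Li26} and~\cite{FJSW26}. What is new is a splitting of the noise that closes the recursion without graph enumeration, and a modified identity with exponentially bounded coefficients. Cavity arguments for the true posterior are classical; see~\cite{EKJ20} for this model. The case $q_*=0$ of (b) uses the cumulant bound of Schramm and Wein~\cite{SW22}.

Our upper bound uses trace-free filters as in orthogonal AMP~\cite{MP17,DLM24}, and reveals a Haar matrix sequentially as in~\cite{Lu21}, following the conditioning method of~\cite{Bol14}. The scale $n^{1/3}$ also appears in work of Zhang~\cite{Zha26}, as the degree that a matrix polynomial needs in order to find the top eigenvector of a GOE matrix.

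\subsection{Background on AMP}

For $q\ge0$ let $X_q=q\Theta+\sqrt q\,G$. We call $X_q$, or a nonzero multiple of it, a Gaussian observation of \emph{strength} $q$. The state evolution of Bayes AMP iterates the map
\[
 \Phi(q)=\E\big[\E[\Theta\mid X_q]^2\big],
\]
and $\MSE_\AMP$ is the error obtained when first $n$ and then the number of iterations tend to infinity~\cite{BM11,MV21}. We use only the following facts; see~\cite{GWSV11} and~\cite[Appendix~D]{FJSW26}. The map $\Phi$ is continuous, it is positive on $(0,\infty)$, and
\[
 \Psi'(q)=\tfrac12(q-\Phi(q)),\qquad 0\le\Phi'(q)=\E[\operatorname{Var}(\Theta\mid X_q)^2]\le\E\Theta^4 .
\]
In particular $\Phi(q_*)=q_*$. Also, $q_*=0$ exactly when $\mu=0$ and $\lambda\le1$.

\subsection{Notation}

For $j\in\N^n$ put $|j|=\sum_ij_i$, $j!=\prod_ij_i!$ and $\theta^j=\prod_i\theta_i^{j_i}$. Let $\theta_{[k]}=\theta_1\cdots\theta_k$. We write $\mathrm{He}_r$ for the monic Hermite polynomials and $h_j$ for the orthonormal multivariate ones. An unmarked norm $\|\cdot\|$ is the Euclidean or operator norm, $\Pi_V$ is the orthogonal projection onto $V$, and $\odot$ is the entrywise product.

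\section{Proof overview}

This section is informal. The proofs are in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\subsection{Lower bound}

Let $m_k$ be the squared low-degree correlation with $\theta_{[k]}$. We remove one of these $k$ vertices, say $v$, after splitting the noise in its row into two independent parts. We expand the estimator in the larger part. The smaller part ensures that, once $\theta_v$ is revealed, the row is only weak side information about the other vertices. If we ignore this side information and repeated indices, the result is
\[
 m_k\le\sum_{r\ge0}\frac{a_r}{r!}\,m_{k-1+r},\qquad\text{where}\quad\sum_{r\ge0}\frac{a_rq^r}{r!}=\Phi(q)
\]
and $q$ can be chosen freely. The $r$th term uses up $r$ units of degree, so the recursion stops after $T=D+k$ steps. The ignored effects perturb $q$ by $O(\sqrt{T/n})$. At a critical point they cost a factor $1+O(\sqrt{T/n})$ per step, which gives the exponent $1/3$.

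If $\Phi(\bar q)<\bar q$, the perturbation is harmless up to $T=cn$, and we get $m_k\le\bar q^{\,k}$. We then pass to the limit $n\to\infty$ in the recursion, where the perturbation disappears. This improves the bound to $\Phi(\bar q)^k$, then to $\Phi(\Phi(\bar q))^k$, and so on, with $c$ unchanged. Passing to the limit requires $a_r\le C^{r+1}$, which is why we modify the Stein--cumulant identity.

\subsection{Upper bound}

Let $\mu=0$, $\lambda=1$, $\kappa=\E\Theta^3$ and $\sigma=\theta/\|\theta\|$. The eigenvectors of $Y/\sqrt n$ with eigenvalues at distance about $t^2$ from the upper edge span a space of dimension about $nt^3$. The projection of $\sigma$ onto it has squared norm about $t$. Suppose that a delocalized unit vector $v$ has $\ip v\sigma^2\asymp t$. Then $x=\sqrt n\,v\odot v$ has norm of order one and $\ip x\sigma\asymp\kappa t$. Project $x$ onto the window at scale $t'=Mt$. The signal has size $\kappa t\sqrt{t'}$ and the noise has size $(t')^{3/2}$. If $\kappa\gg M$, the signal dominates, and the squared overlap becomes of order $t'$.

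We start at $t=(K/n)^{1/3}$ with a search in $K$ dimensions. A constant overlap is reached in at most $\log n/\log M$ steps. Each step multiplies the degree by an absolute constant, so together they cost a factor $n^{O(1/\log M)}$. The filters have degree slightly above $n^{1/3}$.

\section{Lower bound}\label{sec:lower}

For a square-integrable function $\psi$ of $\theta$, let $\Corr_{\le D}(\psi)$ be the supremum of $\E[\psi f(Y)]$ over polynomials $f$ of degree at most $D$ with $\E f(Y)^2\le1$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Phi(\bar q)<\bar q$, and let $q_\infty$ be the largest fixed point of $\Phi$ in $[0,\bar q]$. There is $c>0$ such that $\limsup_n\Corr_{\le cn}(\theta_{[k]})^2\le q_\infty^k$ for every fixed $k\ge1$.
\item If $\pi$ is subgaussian and $D=o(n^{1/3})$, then $\limsup_n\Corr_{\le D}(\theta_{[2]})^2\le q_*^2$.
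\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Discarding the diagonal entries gives
\[
 \MMSE_{\le D}\ge(1-1/n)\big(\lambda^2-\Corr_{\le D}(\theta_{[2]})^2\big).
\]
So (b) follows from (ii). For (a), apply (i) with $\bar q=q_*+\eps_0/2$, for which $q_\infty=q_*$.
\end{proof}

\subsection{The cavity inequality}

We enlarge the class of estimators. For $s\ge0$, give vertex $i$ the side information $\xi_i=(\sqrt s\,\theta_i+G_i,\,Y_{ii})$, where the $G_i$ are new independent standard Gaussians. Consider polynomials $f$ of degree at most $D$ in $(Y_{ij})_{i<j}$ whose coefficients are measurable functions of $(\xi_i)_{i\le n}$, and set
\[
 \sC_{s,D}(\psi)=\sup\{\E[\psi f]^2:\E f^2\le1\}.
\]
Then $\Corr_{\le D}(\psi)^2\le\sC_{s,D}(\psi)\le\E\psi^2$, and $\sqrt{\sC_{s,D}}$ is a permutation-invariant seminorm. Deleting vertices on which $\psi$ does not depend can only decrease the supremum. Letting the coefficients use independent randomness does not change it, by conditioning and Cauchy--Schwarz. Two Gaussian observations of strengths $s$ and $s'$ are equivalent to one of strength $s+s'$ together with independent noise. Hence supplying a further observation of strength $s'$ at each vertex replaces $s$ by $s+s'$, and $\sC_{s,D}$ is nondecreasing in $s$.

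Below, $(\Theta,\xi)$ is a copy of $(\theta_1,\xi_1)$ and $X=q\Theta+\sqrt q\,G$, with $G$ independent of $(\Theta,\xi)$.

\begin{lemma}[Cavity inequality]\label{lem:cavity}
Fix $q>0$, $\eps\in(0,1)$, a vertex $v$, and $k\ge1$ with $\Theta^k\in L^2$. Let $u=u(\Theta,\xi,X)$ satisfy
\begin{equation}\label{eq:u}
 \E[u-\Theta^k\mid\xi,X]=0,\qquad(u-\Theta^k)\Theta^p\in L^2\quad\text{for all }p\in\N.
\end{equation}
Put $A_r=A_r(\Theta,\xi)=q^{-r/2}\,\E[u\,\mathrm{He}_r(G)\mid\Theta,\xi]$. Let $\psi$ be a function of $(\theta_i)_{i\ne v}$ such that $\psi\theta^j\in L^2$ whenever $j_v=0$. Then
\begin{equation}\label{eq:cavity}
 \sC_{s,D}(\theta_v^k\psi)\le\sum_{|j|\le D,\ j_v=0}
 \frac{\E\big[A_{|j|}^2\;\sC_{s+\Theta^2/(\eps n),\,D-|j|}(\psi\theta^j)\big]}{j!\,((1-\eps)n)^{|j|}}.
\end{equation}
\end{lemma}

\begin{proof}
Every polynomial $F$ has the form $F(t)=\E p(qt+\sqrt q\,G)$ for a polynomial $p$. Gaussian integration by parts gives $p(X)=\sum_rq^{-r/2}F^{(r)}(\Theta)\mathrm{He}_r(G)/r!$. By~\eqref{eq:u}, $\E[(u-\Theta^k)p(X)\mid\xi]=0$, that is,
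\begin{equation}\label{eq:stein}
 \E\Big[(A_0-\Theta^k)F(\Theta)+\sum_{r\ge1}\frac{A_rF^{(r)}(\Theta)}{r!}\;\Big|\;\xi\Big]=0.
\end{equation}
Almost surely this holds for all polynomials $F$ at once.

For $i\ne v$ write $Z_{iv}=\sqrt{1-\eps}\,Z_i'+\sqrt\eps\,Z_i''$ with independent standard Gaussians. Let $f$ be admissible for $\sC_{s,D}$, and let $f_j=\E_{Z'}[fh_j(Z')]$, where only $Z'$ is averaged. Then $\sum_j\E f_j^2=\E f^2\le1$ and
\[
 f_j=(1-\eps)^{|j|/2}\,\E_{Z'}[\partial^jf]/\sqrt{j!},
\]
where the derivatives are in the variables $(Y_{iv})_{i\ne v}$.

Condition on $(\theta_i)_{i\ne v}$, on all the $\xi_i$, on $Z''$, and on the entries of $Y$ that do not involve $v$. The conditional law of $\theta_v$ is its law given $\xi_v$. Moreover $f_0=F(\theta_v)$ for a polynomial $F$ determined by the conditioning, and the chain rule gives
\[
 \frac{F^{(r)}(\theta_v)}{r!}=\sum_{|j|=r}\frac{\theta^j\,\E_{Z'}[\partial^jf]}{j!\,n^{r/2}}
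 =\sum_{|j|=r}\frac{\theta^jf_j}{\sqrt{j!\,((1-\eps)n)^r}}.
\]
Apply~\eqref{eq:stein}, multiply by $\psi$ and average. Each term is a product of two $L^2$ variables, and we obtain
\begin{equation}\label{eq:expand}
 \E[\theta_v^k\psi f]=\E[\theta_v^k\psi f_0]=\sum_j\frac{\E[A_{|j|}(\theta_v,\xi_v)\,\psi\theta^jf_j]}{\sqrt{j!\,((1-\eps)n)^{|j|}}}.
\end{equation}

Now condition on $(\theta_v,\xi_v)$ instead. Then $f_j$ is a polynomial of degree at most $D-|j|$ in the off-diagonal entries that do not involve $v$. Its coefficients depend on the $\xi_i$ and on the variables $\theta_v\theta_i/\sqrt n+\sqrt\eps\,Z_i''$, which are Gaussian observations of strength $\theta_v^2/(\eps n)$. Therefore
\[
 \E[\psi\theta^jf_j\mid\theta_v,\xi_v]^2\le\sC_{s+\theta_v^2/(\eps n),\,D-|j|}(\psi\theta^j)\;\E[f_j^2\mid\theta_v,\xi_v].
\]
Insert this in~\eqref{eq:expand} and apply Cauchy--Schwarz jointly over $j$ and $(\theta_v,\xi_v)$.
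\end{proof}

We will combine the lemma with Parseval's identity,
\begin{equation}\label{eq:parseval}
 \sum_{r\ge0}A_r^2\,q^r/r!=\E[u^2\mid\Theta,\xi].
\end{equation}

\subsection{An a priori bound}

\begin{proposition}\label{prop:apriori}
Let $\pi$ be subgaussian and $y>0$. There are $C,c>0$, depending only on $\pi$ and $y$, with the following property. Given $1\le T\le n$, $\eps\in(0,1)$ and $\bar s\ge0$, put
\[
 q=\frac{y+C\sqrt{T/n}}{1-\eps},\qquad\zeta=\max\Big\{1,\frac{\Phi(q+\bar s)+C/n}y\Big\}.
\]
Then, whenever $D+k\le T$ and $s\ge0$,
\[
 \sC_{s,D}(\theta_{[k]})\le y^k\big(\zeta^T+e^{CT-c\eps n(\bar s-s)}\big).
\]
\end{proposition}

\begin{proof}
Choose $c>0$ with $\E e^{2c\Theta^2}\le4$, and $C_0\ge y$ with $(\E\Theta^{4k})^{1/2}\le C_0^kk!$ for all $k\ge1$. Set $w_0=1$, $w_1=y$ and $w_k=C_0^kk!$ for $k\ge2$. For $d\in\N^n$ let $w(d)=\prod_iw_{d_i}$.

\emph{Step 1: summing the weights.} We claim that for $|d|\le T$ and $r\le T$,
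\begin{equation}\label{eq:weights}
 \sum_{|j|=r}\frac{w(d+j)}{w(d)\,j!\,n^r}\le\frac{(y+C\sqrt{T/n})^r}{r!}.
\end{equation}
The left side is the coefficient of $x^r$ in $\prod_iS_i(x/n)$, where $S_i(x)=\sum_mw_{d_i+m}x^m/(w_{d_i}m!)$. Let $C_1=C_0^2/y$, and write $\preceq$ for coefficientwise comparison. If $d_i=0$, then $S_i(x)\preceq\exp(yx+\sum_{m\ge2}(C_1x)^m)$. If $d_i\ge1$, then
\[
 S_i(x)\preceq(1-C_1x)^{-d_i-1}\preceq\exp\Big(2d_i\sum_{m\ge1}(C_1x)^m\Big).
\]
Put $\delta=C_1\sqrt{T/n}$. Since $T\le n$, we have $(C_1/n)^m\le(\delta/T)^m$ for $m\ge1$ and $n(C_1/n)^m\le T(\delta/T)^m$ for $m\ge2$. Hence
\[
 \prod_iS_i(x/n)\preceq e^{yx}e^{g(x)},\qquad g(x)=3T\sum_{m\ge1}(\delta x/T)^m.
\]
For $1\le r\le T$ we have $g(r/(2\delta))\le3r$. So the coefficient of $x^r$ in $e^g$ is at most $(2e^3\delta/r)^r\le(2e^3\delta)^r/r!$. The binomial theorem now gives~\eqref{eq:weights}.

\emph{Step 2: induction.} Let $L=2C_0/y$. We show by induction on $t=D+|d|\le T$ that, for all $s\ge0$,
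\begin{equation}\label{eq:induct}
 \sC_{s,D}(\theta^d)\le w(d)\big(\zeta^t+L^te^{c\eps n(s-\bar s)}\big).
\end{equation}
This implies the proposition. If $d=0$, the left side equals $1$. If $s\ge\bar s$, use $\E\theta^{2d}\le L^{|d|}w(d)$. Otherwise pick $v$ with $k:=d_v\ge1$, and apply Lemma~\ref{lem:cavity} with $u=\E[\Theta^k\mid\xi,X]$. Every term on the right of~\eqref{eq:cavity} has parameter $t-k\le t-1$. The induction hypothesis, \eqref{eq:weights} and~\eqref{eq:parseval} give
\[
 \sC_{s,D}(\theta^d)\le\frac{w(d)}{w_k}\Big(\zeta^{t-1}\,\E u^2+L^{t-1}e^{c\eps n(s-\bar s)}\,\E[u^2e^{c\Theta^2}]\Big).
\]
By Cauchy--Schwarz and Jensen, $\E[u^2e^{c\Theta^2}]\le2C_0^kk!\le Lw_k$. It remains to check that $\E u^2\le\zeta w_k$. For $k\ge2$ this follows from $\E\Theta^{2k}\le w_k$.

For $k=1$, omitting the diagonal entry from $\xi$ would give $\E u^2=\Phi(q+s)$. That entry is a Gaussian observation of $\Theta^2$ of strength $1/n$. By the filtering equation~\cite[Theorem~8.1]{LS01}, the derivative of $\E u^2$ in this strength is the mean squared posterior covariance of $\Theta$ and $\Theta^2$, which is at most $\E\Theta^6$. Thus $\E u^2\le\Phi(q+\bar s)+\E\Theta^6/n\le\zeta y$.
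\end{proof}

\subsection{Linear degree: proof of Theorem~\ref{thm:lower}(i)}

Given a degree sequence $D_n$, define
\[
 m_k=\lim_{s\downarrow0}\limsup_{n\to\infty}\sC_{s,D_n}(\theta_{[k]})\in[0,\lambda^k].
\]
Let $\pi_R$ be $\pi$ conditioned on $[-R,R]$, let $\Phi_R$ be its state evolution map, and let $\tau_R=\E[\Theta^2\one_{|\Theta|>R}]$. With $\ell_R(t,x)=\one_{|t|\le R}\,e^{xt-qt^2/2}$, Bayes' rule gives
\[
 \Pb(|\Theta|\le R)\,\Phi_R(q)=\E_G\,\frac{\big(\E_\Theta[\Theta\,\ell_R(\Theta,\sqrt q\,G)]\big)^2}{\E_\Theta\,\ell_R(\Theta,\sqrt q\,G)}.
\]
The fraction is at most $\E_\Theta[\Theta^2\ell_\infty(\Theta,\sqrt q\,G)]$, which has mean $\lambda$. By dominated convergence, $\Phi_R(q)\to\Phi(q)$ as $R\to\infty$.

\begin{lemma}\label{lem:start}
If $\Phi(\bar q)<\bar q$, there is $c_1>0$ such that $D_n=\lfloor c_1n\rfloor$ gives $m_k\le\bar q^{\,k}$ for all $k$.
\end{lemma}

\begin{proof}
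Choose $\delta>0$ so that $y=\bar q-\delta$ satisfies $\Phi(y+5\delta)<y$. Then choose $R$ with $\tau_R<\delta$ and $\Phi_R(y+5\delta)<y$. Apply Proposition~\ref{prop:apriori} to $\pi_R$ with $\bar s=3\delta$ and $T=\lfloor2c_1n\rfloor$. Take $\eps$ and then $c_1$ so small that $q\le y+2\delta$ and $2c_1C<c\eps\delta$. Then $\zeta=1$ for large $n$. So under the prior $\pi_R$,
\begin{equation}\label{eq:trunc}
 \sC_{2\delta,D_n}(\theta_{[k]})\le y^k+o(1)\quad\text{for every fixed }k.
\end{equation}

Return to $\pi$, let $s\le\delta$, and condition on the set $S=\{i:|\theta_i|>R\}$ and on $(\theta_i)_{i\in S}$. The other coordinates are i.i.d.\ with law $\pi_R$. The entries of $Y$ between $S$ and its complement observe each of them with total strength $s'=\sum_{i\in S}\theta_i^2/n$. The observations inside $S$ are independent of them. By the law of large numbers, $s'\le\delta$ with probability $1-o(1)$. We use~\eqref{eq:trunc} on this event and the bound $|\theta_i|\le R$, $i\notin S$, off it. Averaging with Cauchy--Schwarz,
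\[
 \sC_{s,D_n}(\theta_{[k]})\le\E\prod_{i\le k}\big(\theta_i^2\one_{i\in S}+y\one_{i\notin S}\big)+o(1)\le(\tau_R+y)^k+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boot}
For any degree sequence and any $q>0$, if $m_k\le q^k$ for all $k$, then $m_k\le\Phi(q)^k$ for all $k$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $u$.} For a function $\phi$, let
\[
 u(t,\xi,x)=t-\one_{|t|\le R}\,\phi(x)\int(t-t')\,\ell_R(t',x)\,\pi(dt'\mid\xi),
\]
where $\pi(\cdot\mid\xi)$ is the law of $\Theta$ given $\xi$. Let $u^0(t,x)$ be the same expression with $\pi$ in place of $\pi(\cdot\mid\xi)$.

For $\phi(x)=1/\E\ell_R(\Theta,x)$, the variable $u^0(\Theta,X)$ equals $\Theta$ when $|\Theta|>R$, and otherwise equals the posterior mean computed with the prior $\pi_R$. Its second moment is then at most $\tau_R+\Phi_R(q)$. Trigonometric polynomials with arbitrary real frequencies are dense in $L^2$ of any finite measure on $\R$. So, given $\delta>0$, we can fix $R$ and a trigonometric polynomial $\phi$ with $\E(u^0)^2\le\Phi(q)+\delta$.

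This $u$ satisfies~\eqref{eq:u} with exponent $1$. Indeed, the conditional mean of $u-\Theta$ is proportional to a double integral that is antisymmetric in $(t,t')$, and $|u-\Theta|\le Ce^{R|X|}\one_{|\Theta|\le R}$. Integration by parts gives $A_r=\E[\partial_x^ru\mid\Theta,\xi]$. Hence
\[
 A_r=\Theta\one_{r=0}+\int b_r(\Theta,t')\,\pi(dt'\mid\xi),\qquad|b_r|\le C^{r+1},
\]
where $b_r$ and $C$ depend only on $q,R,\phi$. As $s\to0$ and $n\to\infty$, the expected total variation distance between $\pi(\cdot\mid\xi)$ and $\pi$ tends to zero. So $\E A_r^2$ converges to the corresponding quantity $a_r$ for $u^0$, and by~\eqref{eq:parseval},
\[
 \sum_ra_rq^r/r!\le\Phi(q)+\delta.
\]

\emph{Step 2: the limiting recursion.} Fix $k\ge1$ and $s,\eps\in(0,1)$. Let $\mathcal E$ be the event $\sum_{i\ne k}\theta_i^2\le(\lambda+1)n$. Since $\Pb(\mathcal E)\to1$, multiplying a product of a fixed number of distinct coordinates by $\one_{\mathcal E}$ changes $\sC_{s',D}$ by $o(1)$, uniformly in $s'$ and $D$. Apply Lemma~\ref{lem:cavity} at $v=k$ with $\psi=\theta_{[k-1]}\one_{\mathcal E}$.

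By the bound $\sC(\psi\theta^j)\le\E[\psi^2\theta^{2j}]$, the terms with $|j|=r$ sum to at most
\[
 \E[A_r^2]\,\frac{\lambda^{k-1}(\lambda+1)^r}{(1-\eps)^r\,r!}.
\]
This is summable in $r$, uniformly in $n$ and $s$, so we may take limits for each $r$ separately.

Fix $r$. By the same bound, the terms in which $j$ has an entry above $1$, or a nonzero entry in $\{1,\dots,k-1\}$, sum to $O(\E[\psi^2\max_{i\ne k}\theta_i^2/n])$. This is $o(1)$ by dominated convergence. At most $n^r/r!$ terms remain. In each of them the numerator is at most
\[
 \E[A_r^2]\;\sC_{2s,D_n}(\theta_{[k-1+r]})+o(1),
\]
because $\Pb(\Theta^2>s\eps n)\to0$. Letting $n\to\infty$, then $s\to0$, then $\eps\to0$, we obtain
\[
 m_k\le\sum_{r\ge0}\frac{a_r}{r!}\,m_{k-1+r}\qquad(k\ge1).
\]
Applying this $k$ times gives
\[
 m_k\le\sum_{r_1,\dots,r_k}\Big(\prod_{i\le k}\frac{a_{r_i}}{r_i!}\Big)m_{r_1+\dots+r_k}\le(\Phi(q)+\delta)^k.
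\]
Finally let $\delta\to0$.
\end{proof}

The two lemmas give $m_k\le\Phi^{\circ t}(\bar q)^k$ for every $t$, with the single degree sequence $\lfloor c_1n\rfloor$. Since $\Phi^{\circ t}(\bar q)$ decreases to $q_\infty$, this proves Theorem~\ref{thm:lower}(i).\qed

\subsection{The critical case: proof of Theorem~\ref{thm:lower}(ii)}

\paragraph{The case $q_*>0$.}
Apply Proposition~\ref{prop:apriori} with
\[
 y=q_*,\qquad T=D+\lceil\log n\rceil,\qquad\eps=\sqrt{T/n},\qquad\bar s=(C+1)\eps/c.
\]
Since $\Phi$ is Lipschitz and $\Phi(q_*)=q_*$, we have $\zeta=1+O(\eps)$. Also $T\eps\to0$. Therefore $\sC_{0,D}(\theta_{[2]})\le q_*^2(\zeta^T+e^{-T})=q_*^2+o(1)$.

\paragraph{The case $q_*=0$.}
Here $\mu=0$ and $\lambda\le1$. For a multigraph $\beta$ on $[n]$, with loops allowed, let $|\beta|$ be its number of edges and $\beta!=\prod_{i\le j}\beta_{ij}!$. Let $\kappa(\beta)$ be the joint cumulant of the variables $\theta_i\theta_j$, one for each edge $ij$ of $\beta$. With $T=D+1$, the bound of~\cite[Theorem~2.2]{SW22} reads
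\begin{equation}\label{eq:sw}
 \Corr_{\le D}(\theta_1\theta_2)^2\le\sum_{|\beta|\le T,\ \beta_{12}\ge1}\frac{\beta_{12}\,\kappa(\beta)^2}{\beta!\,n^{|\beta|-1}}.
\end{equation}
One copy of the edge $12$ represents the estimand. Only connected $\beta$ contribute.

By the Leonov--Shiryaev formula~\cite{LS59}, $\kappa(\beta)$ is a sum, over certain partitions of the half-edges, of the product of the cumulants of the blocks. A block that meets two vertices has cumulant zero. Hence $|\kappa(\beta)|\le\prod_vb_{\deg v}$, where
\[
 \sum_kb_kx^k/k!=\exp\Big(\sum_{r\ge1}|\kappa_r(\Theta)|x^r/r!\Big)
\]
and $\kappa_r(\Theta)$ is the $r$th cumulant. This series converges near zero, $b_1=0$, and $b_2=\lambda\le1$. So we may assume that all degrees are at least $2$, and
\[
 b_k^2/k!\le\tfrac12\,C^{k-2}(k-2)!\qquad(k\ge2).
\]

Suppose that $\beta$ has $V$ vertices and $E=V+\ell$ edges. Then $\sum_v(\deg v-2)=2\ell$. By connectivity, $\beta$ has $o(\beta)\le\ell+1$ loops and $\beta_{12}\le\ell+2$, so $\beta_{12}2^{o(\beta)}\le4^{\ell+1}$. Counting matchings of half-edges shows that, for prescribed degrees $(k_v)$,
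\[
 \sum_\beta\frac1{\beta!\,2^{o(\beta)}}=\frac{(2E-1)!!}{\prod_vk_v!}\le\frac{2^EE!}{\prod_vk_v!}.
\]
The pair $(E,\ell)$ therefore contributes to~\eqref{eq:sw} at most
\[
 \frac{n^{V-2}}{(V-2)!}\cdot\frac{4^{\ell+1}2^EE!}{n^{E-1}}\cdot2^{-V}C^{2\ell}\sum_{j\in\N^V,\ |j|=2\ell}j!.
\]
For $x=1/(4T)$ we have $\sum_{m\le2T}m!x^m\le1+2x$. So the last sum is at most $x^{-2\ell}(1+2x)^V\le2(4T)^{2\ell}$. Also $E!/(V-2)!\le T^{\ell+2}$. Summing over $E\le T$ and $\ell$ gives
\[
 \Corr_{\le D}(\theta_1\theta_2)^2\le\sum_{\ell\ge0}(C'T^3/n)^{\ell+1}=o(1).
\]
This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Upper bound}\label{sec:upper}

In this section $\pi$ is bounded, $\mu=0$ and $\lambda=1$. Changing the sign of $\theta$ if necessary, assume $\kappa:=\E\Theta^3>0$. From now on $C,c$ denote \emph{absolute} constants, $C_\pi,c_\pi$ may depend on $\pi$, and $n$ is large. A constant $t_*>0$ is taken small depending on $\pi$.

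\subsection{Preliminaries}

Our estimators use independent randomness. Averaging a polynomial estimator over it increases neither its degree nor its error. Add independent standard Gaussians to the diagonal of $Y$ and divide by $\sqrt n$. This gives
\[
 A=\lambda_n\sigma\sigma^\top+W,\qquad\sigma=\theta/\|\theta\|,\qquad\lambda_n=\|\theta\|^2/n,
\]
where $W$ is GOE with off-diagonal variance $1/n$. (If $\theta=0$, choose $\sigma$ arbitrarily.) Let $\nu(I)=\ip\sigma{\one_I(A)\sigma}$. We write $x^\circ$ for the projection of a vector $x$ onto $\sigma^\perp$, and likewise for subspaces. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[The spectral edge]\label{lem:edge}
Let $n^{-1/3}\le t\le t_*$. With probability at least $1-Ce^{-c_\pi nt^3}$, the matrix $A$ has at most $18nt^3$ eigenvalues in $[2-4t^2,2]$, and
\[
 \nu([2-4t^2,2])\le17t,\qquad\nu([2-3t^2,2-2t^2])\ge t/1000.
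\]
Moreover, $\Pb(\|A\|>2+u)\le Cn\exp(-c_\pi nu^{3/2})$ for all $u>0$.
\end{lemma}

Put $\kappa_n=\sqrt n\sum_i\sigma_i^3$. For $1\le x\le n^{1/4}$, call $\theta$ \emph{$x$-regular} if $\lambda_n\ge1/2$, $\kappa_n\in[\kappa/2,2\kappa]$ and $|\sum_i\sigma_i|\le x$. By Hoeffding's inequality this fails with probability at most $Ce^{-c_\pi x^2}$. It implies $\|\sigma\|_\infty\le C_\pi/\sqrt n$.

\begin{lemma}[Random directions]\label{lem:sphere}
Fix an $x$-regular $\theta$, and let $h$ be uniform on the unit sphere of $\sigma^\perp$. With probability at least $1-Ce^{-x^2}$,
\[
 \|h\|_4\le Cn^{-1/4},\qquad n\Big|\sum_ih_i^3\Big|\le Cx,\qquad n\Big|\sum_i\sigma_i^2h_i\Big|+n\Big|\sum_i\sigma_ih_i^2\Big|\le C_\pi x.
\]
\end{lemma}

We use Jackson's theorem~\cite[Chapter~7]{DL93} in two forms. Both follow by convolving with the Jackson kernel in each variable.
\begin{enumerate}[label=(J\arabic*)]
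\item An even, $2\pi$-periodic, $\beta$-Lipschitz function with values in $[0,1]$ is within $C\beta/k$ of a cosine polynomial of degree $k$ with values in $[0,1]$.
\item A function on $[-B,B]^m$ that is $\beta$-Lipschitz in each variable is within $CmB\beta/k$ of a polynomial of degree $k$ in each variable.
\end{enumerate}
For $B\ge1$, approximate $\frac34\max(-1,\min(x,1))$ within $1/4$ on $[-B,B]$ by an odd polynomial $p_B$ of degree at most $CB$. Define the polynomial map
\[
 \sN_B(w)=p_B(\|w\|)\,w/\|w\|.
\]
If $\|w\|\le B$, then $\|\sN_B(w)\|\le1$. If $1\le\|w\|\le B$, then $\sN_B(w)$ is a positive multiple of $w$ with norm in $[1/2,1]$. We abbreviate $\sN=\sN_{10^{14}}$.

\subsection{Constructing the estimator}

Fix a large constant $M$ and an integer $K=K(n)$ with $\log n\le K\le n^{1/200}$. Put $t_j=M^j(K/n)^{1/3}$, and let $J$ be the largest index with $t_J\le t_*$. Then $J\le\log n/\log M\le K$. The intervals $I_j=[2-4t_j^2,2-t_j^2]$ are disjoint, so the corresponding spectral subspaces $H_j$ of $A$ are orthogonal.

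For $0\le j\le J$, let $\varphi_j:\R\to[0,1]$ be any measurable function that vanishes off $I_j$ and is at least $1/2$ on $[2-3t_j^2,2-2t_j^2]$. Set $P_j=\varphi_j(A)$ and $\tau_j=\tr(P_j)/n$. Let $\Gamma$ be an independent $n\times K$ standard Gaussian matrix, and let
\[
 U=10^4K^{-1/2}P_0\Gamma.
\]
Given a measurable selection rule $\hat b=\hat b(U)\in\R^K$, define
\begin{equation}\label{eq:iteration}
 v_0=\sN(U\hat b),\qquad x_j=\sqrt n\,v_j\odot v_j,\qquad
 v_{j+1}=\sN\Big(\frac{10^{11}(P_{j+1}-\tau_{j+1}I)x_j}{\kappa\,t_j\sqrt{t_{j+1}}}\Big).
\end{equation}
The estimator is $\rho\,n\,v_Jv_J^\top$, where $\rho=10^{-8}t_*/M$.

\begin{proposition}\label{prop:iteration}
Suppose that $M$ and $\kappa/M$ exceed a large absolute constant. With probability at least $1-Ce^{-c_\pi K}$, the following hold for $b_*=U^\top\sigma/\|U^\top\sigma\|$.
\begin{enumerate}[label=(\roman*)]
\item We have $1\le\|U\|_F\le C\sqrt K$. There is $\Xi\ge\sqrt K$ such that
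\[
 \Big|n\sum_i(Ub)_i^3-\Xi\ip b{b_*}^3\Big|\le\Xi/100\quad\text{for all unit vectors }b\in\R^K.
\]
\item If $\|\hat b\|\le2$ and $\ip{\hat b}{b_*}\ge1/3$, then $\|v_J\|\le1$ and $\ip{v_J}\sigma^2\ge\rho$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:iteration}}

Put $\delta_0=K/\sqrt n$, and define
\[
 V_j=H_0^\circ+\operatorname{span}(v_1^\circ,\dots,v_j^\circ),\qquad L_j=V_j+\operatorname{span}(x_0^\circ,\dots,x_j^\circ).
\]
The next lemma handles the dependence between the iterates and $A$.

\begin{lemma}\label{lem:coupling}
On an enlarged probability space there are subspaces $\cG,\cG'\subset\sigma^\perp$ such that the following hold with probability at least $1-Ce^{-c_\pi K}$.
\begin{enumerate}[label=(G\arabic*)]
\item The first conclusion of Lemma~\ref{lem:edge} holds at every $t_j$, and $\theta$ is $C\sqrt K$-regular.
\item For all unit vectors $h,h',h''\in\cG$,
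\[
 \|h\|_4\le Cn^{-1/4},\qquad n\Big|\sum_ih_ih_i'h_i''\Big|\le C\sqrt K,\qquad n\Big|\sum_i\sigma_i^2h_i\Big|+n\Big|\sum_i\sigma_ih_ih_i'\Big|\le K.
\]
\item For all unit vectors $h,h'\in\cG'$ and all $0\le j\le J$,
\[
 \|\Pi_{H_j}h\|\le Ct_j^{3/2},\qquad|\ip h{P_j\sigma}|\le\delta_0t_j^{1/2},\qquad|\ip h{(P_j-\tau_jI)h'}|\le\delta_0t_j^{3/2}.
\]
\item $H_0^\circ\subset\cG$. For $0\le j<J$, we have $L_j\subset V_j+\cG'$ and $\dist(v_{j+1}^\circ-\Pi_{L_j}v_{j+1},\cG)\le\delta_0\|v_{j+1}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $nt_j^3=M^{3j}K$, a union bound gives (G1). By rotational invariance we may write $(A,\Gamma)=(O\tilde AO^\top,O\tilde\Gamma)$. Here $(\theta,\tilde A,\tilde\Gamma)$ has the law of $(\theta,A,\Gamma)$, and given this triple, $O$ is Haar distributed among orthogonal matrices fixing $\sigma$. Condition on the triple and assume (G1), which does not involve $O$.

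The iteration can be run by querying $O$. First ask for the images under $O$ of a basis of $O^\top H_0^\circ$, a space determined by $\tilde A$. This determines $U$, $v_0$ and $x_0$. Then, for $j=0,\dots,J-1$, ask for $O^\top x_j^\circ$. This determines $O^\top v_{j+1}^\circ$, and we ask for its image under $O$. There are at most $19K$ queries to $O$ and $J$ queries to $O^\top$.

Suppose that the answers so far specify $O$ as a map from $\tilde L$ onto $L$, both subspaces of $\sigma^\perp$. Conditionally, $O$ is a uniformly random isometry between their complements in $\sigma^\perp$. So the answer to a query $Oa$ can be generated as
\begin{equation}\label{eq:query}
 O\Pi_{\tilde L}a+\|a-\Pi_{\tilde L}a\|\,\frac{g-\Pi_Lg}{\|g-\Pi_Lg\|},
\end{equation}
where $g$ is a new standard Gaussian vector in $\sigma^\perp$. Queries to $O^\top$ are answered in the same way, using Gaussian vectors $\tilde g$. Draw $19K$ vectors $g$ and $J$ vectors $\tilde g$ in advance, with spans $\cG$ and $\tilde\cG$. After the last query, complete $O$ uniformly and set $\cG'=O\tilde\cG$.

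The first group of answers lies in $\cG$, so $H_0^\circ\subset\cG$. The query $O^\top x_j^\circ$ shows that $x_j^\circ\in V_j+\operatorname{span}(x_i^\circ:i<j)+\cG'$. By induction, $L_j\subset V_j+\cG'$. When $v_{j+1}^\circ$ is generated, $L=L_j$ has dimension at most $20K$. Hence $\|\Pi_Lg\|\le K/2$ and $\|g-\Pi_Lg\|\ge\sqrt n/2$, except with probability $Ce^{-cK^2}$. Now~\eqref{eq:query} gives the rest of (G4).

Under our conditioning, $\cG$ and $\tilde\cG$ are uniformly random subspaces of $\sigma^\perp$. Property (G3) is equivalent to the same statement for $\tilde A$ and $\tilde\cG$. By polarization and the usual net argument, it suffices, up to constant factors, to check (G2) and (G3) with $h=h'=h''$ at $e^{CK}$ points. Each of these points is uniform on the unit sphere of $\sigma^\perp$.

For (G2), use Lemma~\ref{lem:sphere} with $x=C\sqrt K$. For (G3), the function $\|\Pi_{H_j}h\|$ is $1$-Lipschitz with mean at most $Ct_j^{3/2}$, and $\ip h{P_j\sigma}$ is centered and $\sqrt{17t_j}$-Lipschitz. Concentration on the sphere gives the first two bounds, because $nt_j^3\ge K$. The compression of $P_j-\tau_jI$ to $\sigma^\perp$ has operator norm and absolute trace at most $1$, and squared Frobenius norm at most $18nt_j^3$. Write $h$ as a normalized Gaussian vector. Bernstein's inequality then gives the third bound, with any fixed constant to spare, except with probability $C\exp(-cK^{3/2})$.
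\end{proof}

We work on the event of Lemma~\ref{lem:coupling}. By (G1) and $0\le\varphi_j\le1$,
\begin{equation}\label{eq:window}
 t_j/4000\le\|P_j\sigma\|^2\le\ip\sigma{P_j\sigma}\le\|\Pi_{H_j}\sigma\|^2\le17t_j,\qquad0\le\tau_j\le18t_j^3.
\end{equation}

\paragraph{The initialization.}
Since $\dim H_0\le18K$, standard Gaussian bounds give, except with probability $Ce^{-cK}$,
\[
 \|U\|\le6.5\cdot10^4,\qquad\|U^\top\sigma\|\ge100\sqrt{t_0}.
\]
Assume these too. The rest of the proof is deterministic. We have $\|U\|_F\le C\sqrt K$, and $\|U\|_F\ge\|Ub_*\|\ge100/\sqrt{17}$ by~\eqref{eq:window}. For a unit vector $b$, write $Ub=s\sigma+h$, where $s=\|U^\top\sigma\|\ip b{b_*}=O(\sqrt{t_0})$ and $h\in\cG$. By (G2) and $K\sqrt{t_0}=o(1)$,
\[
 n\sum_i(Ub)_i^3=\kappa_n\sqrt n\,s^3+O(\sqrt K).
\]
This proves (i) with $\Xi=\kappa_n\sqrt n\,\|U^\top\sigma\|^3\ge\kappa\sqrt K$.

Now assume the hypothesis of (ii). Let $s_j=\ip{v_j}\sigma$ and $\delta_j=\Lambda^j\delta_0$, where $\Lambda\ge2$ is an absolute constant fixed in Step~4. The constants $C$ below do not depend on $\Lambda$. For large $M$ we have $\delta_J\le n^{-2/5}=o(t_0)$. We prove by induction that
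\begin{equation}\label{eq:H}
\begin{gathered}
 \tfrac12\le\|v_j\|\le1,\qquad10^{-8}t_j\le s_j^2\le20t_j,\qquad\dist(v_j,H_j)\le t_j,\\
 \dist(v_j^\circ,\cG)\le\delta_j,\qquad\|\Pi_{\cG'}v_j\|\le\delta_j.
\end{gathered}
\end{equation}
The case $j=J$ gives (ii), since $t_J>t_*/M$.

For $j=0$, we have $U\hat b\in H_0$, $\ip{U\hat b}\sigma\ge33\sqrt{t_0}$ and $\|U\hat b\|\le1.3\cdot10^5$. By~\eqref{eq:window}, also $\|U\hat b\|\ge1$. This gives the first line of~\eqref{eq:H}. The second line holds for every vector in the unit ball of $H_0$, by (G3) and (G4). Suppose that~\eqref{eq:H} holds up to some $j<J$.

\paragraph{Step 1: the space $V_j$.}
Write $a\in V_j$ as $\sum_{i\le j}a_i$, with $a_0\in H_0^\circ$ and $a_i\in\R v_i^\circ$ for $i\ge1$. Then $\dist(a_i,H_i)\le C\sqrt{t_i}\,\|a_i\|$. The $H_i$ are orthogonal and $\sum_i\sqrt{t_i}\le C\sqrt{t_*}$, so projecting $a$ onto each $H_i$ gives $\max_i\|a_i\|\le2\|a\|$. Summing geometric series, we get
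\begin{equation}\label{eq:V}
 \dist(a,H_0+\dots+H_j)\le C\sqrt{t_j}\,\|a\|,\qquad\dist(a,\cG)+\|\Pi_{\cG'}a\|\le C\delta_j\|a\|.
\end{equation}
In particular $V_j$ and $\cG'$ are nearly orthogonal. If $w=a+h$ with $a\in V_j$ and $h\in\cG'$, then
\begin{equation}\label{eq:split}
 \|a\|,\|h\|\le2\|w\|,\qquad\|a\|\le\|\Pi_{V_j}w\|+C\delta_j\|w\|.
\end{equation}

\paragraph{Step 2: squaring.}
Write $v_j=\bar v+r$, where $\bar v=s_j\sigma+\Pi_\cG v_j$ and $\|r\|_4\le\|r\|\le\delta_j$. Since $t_*$ is small, $\|s_j\sigma\|_4\le n^{-1/4}$. So (G2) gives $\|\bar v\|_4+\|v_j\|_4\le Cn^{-1/4}$, and $\|x_j\|=\sqrt n\,\|v_j\|_4^2\le C$. By H\"older's inequality, for every vector $w$,
\[
 \Big|\ip{x_j}w-\sqrt n\sum_i\bar v_i^2w_i\Big|\le\sqrt n\,\|r\|\,\|v_j+\bar v\|_4\|w\|_4\le C\delta_jn^{1/4}\|w\|_4.
\]
Take $w=\sigma$, expand $\bar v$ and use (G2). This gives
\[
 \alpha:=\ip{x_j}\sigma=\kappa_ns_j^2+O(C_\pi\delta_j)\in[\kappa s_j^2/4,\,4\kappa s_j^2].
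\]
Taking $w\in\cG$ gives $\|\Pi_\cG x_j\|\le C\delta_j$, and then $\|\Pi_{V_j}x_j\|\le C\delta_j$ by~\eqref{eq:V}. By (G4) and~\eqref{eq:split},
\[
 x_j=\alpha\sigma+h+a,\qquad h\in\cG',\quad a\in V_j,\quad\|h\|\le C,\quad\|a\|\le C\delta_j.
\]

\paragraph{Step 3: filtering.}
Drop the index $j+1$ from $t,P,\tau,H$. Let
\[
 z=(P-\tau I)x_j=\alpha P\sigma+z',\qquad z'=Ph+Pa-\tau x_j.
\]
We have $\|Ph\|\le Ct^{3/2}$ by (G3), $\|Pa\|\le C\sqrt{t_j}\,\delta_j\le t^{3/2}$ by~\eqref{eq:V}, and $\|\tau x_j\|\le Ct^3$. Hence, using~\eqref{eq:window},
\[
 \|z'\|\le Ct^{3/2},\qquad|\ip{z'}\sigma|\le Ct^2,\qquad\dist(z,H)\le Ct^3.
\]
On the other hand $\alpha\ge c(\kappa/M)t$. Since $\kappa/M$ is large, \eqref{eq:window} gives
\[
 t^{3/2}\le\tfrac34\alpha\|P\sigma\|\le\|z\|\le\tfrac54\alpha\|P\sigma\|,\qquad\ip z\sigma\ge\tfrac34\alpha\|P\sigma\|^2.
\]
It follows that $\|z\|/(\kappa t_j\sqrt t)\in[10^{-11},10^3]$. So $v_{j+1}$ is a positive multiple of $z$ with norm in $[1/2,1]$. Consequently $\dist(v_{j+1},H)\le Ct^{3/2}\le t$ and
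\[
 \tfrac3{10}\|P\sigma\|\le s_{j+1}\le\sqrt{17t}+t.
\]
This proves the first line of~\eqref{eq:H} for $j+1$.

\paragraph{Step 4: delocalization.}
For a unit vector $h'\in\cG'$, (G3) gives
\[
 |\ip{h'}z|\le\alpha|\ip{h'}{P\sigma}|+|\ip{h'}{(P-\tau I)h}|+\|(P-\tau I)h'\|\,\|a\|
 \le\alpha\delta_0\sqrt t+C\delta_jt^{3/2}\le C\delta_j\|z\|.
\]
This is where the trace-free filter is needed. Thus $\|\Pi_{\cG'}v_{j+1}\|\le C\delta_j$.

By (G4), $\Pi_{L_j}v_{j+1}=a''+h''$ with $a''\in V_j$ and $h''\in\cG'$, and $\|a''\|\le2$. Since $V_j\subset L_j$, also $h''\in L_j$. Therefore
\[
 \|h''\|^2=\ip{v_{j+1}}{h''}-\ip{a''}{h''}\le C\delta_j\|h''\|.
\]
By (G4) and~\eqref{eq:V}, $\dist(v_{j+1}^\circ,\cG)\le\delta_0+\dist(a'',\cG)+\|h''\|\le C\delta_j$. Taking $\Lambda$ larger than these constants completes the induction.\qed

\subsection{Completing the upper bound}

We now prove Theorem~\ref{thm:main}(c). We may assume $\gamma\le1/3$. We take $M$ large depending only on $\gamma$, and $\kappa_0=CM$. The loss of our estimator is
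\[
 \rho^2\|v_J\|^4-2\rho\lambda_n\ip{v_J}\sigma^2+\lambda_n^2.
\]
Its mean is at most $1-\rho^2+o(1)$, provided that
\begin{equation}\label{eq:goal}
 \Pb(\ip{v_J}\sigma^2\ge\rho)\to1\qquad\text{and}\qquad\E\|v_J\|^4\le1+o(1).
\end{equation}
Let $\mathcal B$ consist of the normalized nonzero points of $\mathbb Z^K$ of norm at most $10\sqrt K$. Then $|\mathcal B|\le e^{CK}$, and every unit vector has inner product at least $0.9$ with some element of $\mathcal B$.

\subsubsection{The polynomial-time estimator}

Take $K=\lceil\log n\rceil$ and $\varphi_j=\one_{I_j}$. Let $\hat b$ maximize $\sum_i(Ub)_i^3$ over the $n^{O(1)}$ points of $\mathcal B$. By Proposition~\ref{prop:iteration}(i), $\ip{\hat b}{b_*}^3\ge0.7$ with probability $1-o(1)$, so (ii) applies. If we replace $v_J$ by $0$ whenever $\|v_J\|>1$, then~\eqref{eq:goal} holds. This proves the last sentence of the theorem.

\subsubsection{A polynomial selection rule}

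Now take $K=\lceil n^{\gamma/400}\rceil$. Say that a polynomial map has \emph{size} at most $S\ge1$ if its degree is at most $S$ and the absolute values of all its coefficients sum to at most $e^S$. A composition of maps of sizes $S$ and $S'$ has size at most $2SS'$. A polynomial of degree $k$ in each of $m$ variables that is bounded by $2$ on $[-1,1]^m$ has size at most $Cmk$, by expansion in Chebyshev polynomials. In particular, $\sN_B$ has size at most $CB\log n$ in any dimension up to $n^2$.

One step of~\eqref{eq:iteration}, as a function of $v_j$ and the entries of the $P_i$, has degree at most $C$ and coefficient sum at most $n^C$. So $v_J$ is a polynomial in $(v_0,P_1,\dots,P_J)$ of size at most $C^J\log n$. Since $J\le\log n/\log M$, we can fix $M=M(\gamma)$ so that this is at most $\sqrt K$.

Put $\hat U=\sN_{K^{27}}(U)$, using the Frobenius norm. Define a tensor $\cT$ and a map $F$ by
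\[
 \cT_{klm}=n\sum_i\hat U_{ik}\hat U_{il}\hat U_{im},\qquad
 F(\cT)=\frac{\sum_{b\in\mathcal B}b\,\exp(K^3\ip\cT{b^{\otimes3}})}{\sum_{b\in\mathcal B}\exp(K^3\ip\cT{b^{\otimes3}})}.
\]
Each coordinate of $F$ is $K^3$-Lipschitz in each of its $K^3$ variables. By (J2) there is a polynomial map $\hat F$ of size at most $CK^{23}$ whose coordinates are within $1/K$ of those of $F$ on the cube $\|\cT\|_\infty\le K^{13}$. Set $\hat b=\hat F(\cT)$. Then $v_J$ and $\rho nv_Jv_J^\top$ are polynomials in $(\Gamma,P_0,\dots,P_J)$ of size at most
\[
 N:=K^{51}.
\]

\begin{lemma}\label{lem:select}
This selection rule satisfies~\eqref{eq:goal} for every admissible choice of the $\varphi_j$.
\end{lemma}

\begin{proof}
Let $\mathcal E_1=\{\|U\|_F\le K^{27}\}$ and $\mathcal E_2=\mathcal E_1\cap\{\|\cT\|_\infty\le K^{13}\}$. We first show that
\begin{equation}\label{eq:tails}
 \Pb(\mathcal E_1^c)\le Ce^{-c_\pi K^{54}},\qquad\Pb(\mathcal E_1\setminus\mathcal E_2)\le CK^3e^{-c_\pi K^{26}}.
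\end{equation}
Let $\sqrt K\le x\le n^{1/4}$, and apply Lemma~\ref{lem:edge} with $t=(x^2/n)^{1/3}\ge t_0$. Except with probability $Ce^{-c_\pi x^2}$, we have $\dim H_0\le18x^2$ and $\nu(I_0)\le17t$, the vector $\theta$ is $x$-regular, and $\|U\|_F\le Cx$ by a $\chi^2$ tail bound. Taking $x=K^{27}/C$ gives the first estimate.

For the second, fix $b$ with $\|b\|\le3$. On $\mathcal E_1$, the vector $\hat Ub$ lies in $H_0$ and has norm at most $3$, so $|\ip{\hat Ub}\sigma|\le C\sqrt t$. Given $\theta$, the direction of $(\hat Ub)^\circ$ is uniform, by rotational invariance. Lemma~\ref{lem:sphere} gives
\[
 n\Big|\sum_i(\hat Ub)_i^3\Big|\le C\kappa\sqrt{nt^3}+C_\pi x\le C_\pi x,
\]
except with probability $Ce^{-c_\pi x^2}$. By polarization, each entry of $\cT$ is a bounded combination of eight such sums. A union bound with $x=c_\pi K^{13}$ completes the proof of~\eqref{eq:tails}.

Let $\mathcal E_3$ be the intersection of $\mathcal E_2$ with the event of Proposition~\ref{prop:iteration}. On $\mathcal E_3$ we have $\hat U=rU$ with $r\ge c/\sqrt K$, so $r^3\Xi\ge c/K$. By part (i) of the proposition, the points $b$ with $\ip b{b_*}\le1/2$ have total weight at most $\exp(CK-cK^2)$ in the average defining $F(\cT)$. Also $\|\hat b-F(\cT)\|\le K^{-1/2}$. So part (ii) applies on $\mathcal E_3$, and $\Pb(\mathcal E_3)\to1$.

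It remains to show that $\E[\|v_J\|^4;\mathcal E_3^c]\to0$. The entries of the $P_j$ are always bounded by $1$. There are three cases.
\begin{itemize}
\item On $\mathcal E_2\setminus\mathcal E_3$ we have $\|U\hat b\|\le n$, so $\|v_J\|\le\exp(C\sqrt K\log n)$. This event has probability at most $Ce^{-c_\pi K}$.
\item On $\mathcal E_1\setminus\mathcal E_2$ the entries of $U$ and $\cT$ are bounded by $n$, so $\|v_J\|\le\exp(K^{24})$. Use the second bound in~\eqref{eq:tails}.
\item In general $\E\|v_J\|^8\le\exp(CN\log n)\le\exp(K^{52})$. On $\mathcal E_1^c$, use Cauchy--Schwarz and the first bound in~\eqref{eq:tails}.
\end{itemize}
Each contribution is $o(1)$.
\end{proof}

\subsubsection{Polynomial filters}

Finally we replace the $\varphi_j$ by polynomials. Let $\omega=N^8n^{-2/3}\le1$. Consider the trapezoid that vanishes off $I_j$, equals $1$ on $[2-3t_j^2,2-2t_j^2]$, and has slopes $\pm t_j^{-2}$. Under the substitution $x=(2+\omega)\cos\vartheta$, its Lipschitz constant in $\vartheta$ is at most
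\[
 C(\omega+t_j^2)^{1/2}\,t_j^{-2}\le CN^4n^{1/3}.
\]
Approximate it within $1/4$ by (J1), and compose the result with the polynomial $y\mapsto\Pb(\mathrm{Bin}(8N^2,y)\ge4N^2)$. We obtain a polynomial $f_j(x)$ of degree at most $L=CN^6n^{1/3}$. On $[-2-\omega,2+\omega]$ it takes values in $[0,1]$. By Hoeffding's inequality it is at most $e^{-N^2}$ on the part of this interval outside $I_j$, and at least $1/2$ on $[2-3t_j^2,2-2t_j^2]$. Hence $\varphi_j=f_j\one_{I_j}$ is admissible.

Let $Q$ be the estimator of Lemma~\ref{lem:select} for these $\varphi_j$. Let $Q'$ be the same polynomial evaluated at $f_j(A)$ in place of $P_j$. The degree of $Q'$ in $Y$ is at most
\[
 D:=NL\le CK^{357}n^{1/3}\le n^{1/3+\gamma}.
\]
Put $R=e^N(1+\max_{i,k}|\Gamma_{ik}|)^N$. This is independent of $A$, and $\E R^2\le\exp(CN\log n)$. If $\|A\|\le2+\omega$, then $\|Q-Q'\|_F\le NRe^{-N^2}$.

If $\|A\|=2+u$ with $u>\omega$, the extremal growth property of Chebyshev polynomials gives $\|f_j(A)\|\le e^{L\sqrt u}$. So $\|Q-Q'\|_F\le2Re^{D\sqrt u}$. Uniformly in $u\ge\omega$,
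\[
 D\sqrt u\le(C/N)\,nu^{3/2}\qquad\text{and}\qquad nu^{3/2}\ge N^{12}.
\]
Sum the tail bound of Lemma~\ref{lem:edge} over dyadic ranges of $u$. This gives $\E\|Q-Q'\|_F^2\to0$. Therefore $\MMSE_{\le D}\le1-\rho^2+o(1)$, which proves Theorem~\ref{thm:main}(c).\qed

\appendix
\section{Omitted proofs from Section~\ref{sec:upper}}\label{app}

We use two results on the GOE. Let $m_n(z)=n^{-1}\tr(W-z)^{-1}$, and let $m$ be the Stieltjes transform of the semicircle law. Bourgade, Mody and Pain~\cite[Theorem~1.1 and Remark~1.3]{BMP22} prove that
\begin{equation}\label{eq:bmp}
 \E|m_n(z)-m(z)|^p\le(Cp)^{p/2}(n\im z)^{-p}
\end{equation}
for all $p\ge1$, $0<\im z\le c$ and $|\operatorname{Re}z|\le2+\im z$. Ledoux and Rider~\cite[Theorem~1 and the bound following it]{LR10} give
\begin{equation}\label{eq:lr}
 \Pb(\|W\|>2+u)\le C\exp(-cnu^{3/2})\qquad(u>0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
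Let $\delta>0$ be a small absolute constant. Let $z=2+t^2\zeta$, where $\zeta\in\{\mathrm i,\,-5/2+\mathrm i/100\}$. Then $m(z)=-1+t\sqrt\zeta+O(t^2)$. Each estimate in the next two paragraphs fails with probability at most $Ce^{-c_\pi nt^3}$.

By~\eqref{eq:bmp} and Markov's inequality, $|m_n(z)-m(z)|\le\delta t$. At $\zeta=\mathrm i$ this gives $\im m_n(z)\le t$. Each eigenvalue of $W$ in $[2-4t^2,2]$ contributes at least $1/(17nt^2)$ to $\im m_n(z)$, so there are at most $17nt^3$ of them. By interlacing, $A$ has at most $17nt^3+1\le18nt^3$.

Let $w_i$ be the eigenvalues of $W$. By rotational invariance we can write
\[
 g:=\ip\sigma{(W-z)^{-1}\sigma}=\frac{\sum_i\chi_i(w_i-z)^{-1}}{\sum_i\chi_i},
\]
where the $\chi_i$ are i.i.d.\ $\chi^2_1$ variables independent of the $w_i$. We have $\sum_i|w_i-z|^{-2}=n\im m_n(z)/\im z\le Cn/t$ and $|w_i-z|^{-1}\le C/t^2$. Bernstein's inequality gives $|g-m_n(z)|\le\delta t$. Hoeffding's inequality gives $|\lambda_n-1|\le\delta t$.

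Define $\nu_t(B)=\nu(2+t^2B)/t$. By the Sherman--Morrison formula,
\[
 \int\frac{\nu_t(dx)}{x-\zeta}=\frac{tg}{1+\lambda_ng}=-\frac1{\sqrt\zeta}+O(\delta+t).
\]
The imaginary part is at most $1$ at $\zeta=\mathrm i$, and at least $0.6$ at the other point. The first fact says $\int(1+x^2)^{-1}\nu_t(dx)\le1$, so $\nu_t([-4,0])\le17$. Outside $[-3,-2]$ we have $(x+5/2)^{-2}\le41/(1+x^2)$. So the second fact gives $0.6\le100\,\nu_t([-3,-2])+0.41$, and $\nu_t([-3,-2])\ge1/1000$.

For the norm bound, condition on $\lambda_n$ and suppose $\lambda_n^2\le1+b$ with $b>0$. The law of $\|A\|$ is unchanged if $\sigma$ is replaced by a uniform unit vector. We use the second moment argument of~\cite{MRZ17}. The likelihood ratio with respect to the GOE has second moment $\E\exp(n\lambda_n^2r^2/2)$, where $r$ is the inner product of two independent uniform unit vectors. This is at most
\[
 C\sqrt n\int_{-1}^1e^{n(1+b)r^2/2}(1-r^2)^{(n-3)/2}\,dr\le C\sqrt n\,e^{nb^2/4},
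\]
because $\log(1-r^2)\le-r^2-r^4/2$. Take $b=c'u^{3/4}$ with $c'$ small, and apply Cauchy--Schwarz and~\eqref{eq:lr}. Finally, $\Pb(\lambda_n^2>1+b)\le e^{-c_\pi nb^2}$ by Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
A $\beta$-Lipschitz function of $h$ is within $C\beta x/\sqrt n$ of its mean, except with probability $2e^{-x^2}$. The function $\|h\|_4$ is $1$-Lipschitz with mean at most $Cn^{-1/4}$. Since $x\le n^{1/4}$, the first bound follows.

On the symmetric convex set $\{\|h\|_4\le Cn^{-1/4}\}$, the odd function $\sum_ih_i^3$ is $C/\sqrt n$-Lipschitz. It has an odd extension with the same Lipschitz constant, and that extension has mean zero. This gives the second bound.

The functions $\sum_i\sigma_i^2h_i$ and $\sum_i\sigma_ih_i^2$ are $C_\pi/\sqrt n$-Lipschitz on the sphere. Their means are $0$ and $\sum_i\sigma_i(1-\sigma_i^2)/(n-1)=O(x/n)$, which gives the third bound.
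\end{proof}

{\small
\begin{thebibliography}{GWSV11}

\bibitem[Bar86]{Bar86} A.~D. Barbour. Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72:289--303, 1986.

\bibitem[BM11]{BM11} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57:764--785, 2011.

\bibitem[Bol14]{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325:333--366, 2014.

\bibitem[BMP22]{BMP22} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022. arXiv:2103.06841.

\bibitem[DL93]{DL93} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem[DMM09]{DMM09} D.~L. Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc. Natl. Acad. Sci.} 106:18914--18919, 2009.

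\bibitem[DLM24]{DLM24} R.~Dudeja, S.~Liu and J.~Ma. Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise. arXiv:2405.18081, 2024.

\bibitem[EKJ20]{EKJ20} A.~El Alaoui, F.~Krzakala and M.~I. Jordan. Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.} 48, 2020.

\bibitem[FJSW26]{FJSW26} D.~Fu, C.~Jones, Y.~Sohn and A.~Wein. Degree-$o(n)$ optimality of Approximate Message Passing. arXiv:2611.35830, 2026.

\bibitem[GWSV11]{GWSV11} D.~Guo, Y.~Wu, S.~Shamai and S.~Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory} 57:2371--2385, 2011.

\bibitem[LR10]{LR10} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 2010. arXiv:0912.5040.

\bibitem[LS59]{LS59} V.~P. Leonov and A.~N. Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} 4:319--329, 1959.

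\bibitem[Li26]{Li26} Z.~Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988, 2026.

\bibitem[LS01]{LS01} R.~S. Liptser and A.~N. Shiryaev. \emph{Statistics of Random Processes I}. Second edition, Springer, 2001.

\bibitem[Lu21]{Lu21} Y.~M. Lu. Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. \emph{IEEE Trans. Inform. Theory} 67, 2021.

\bibitem[MP17]{MP17} J.~Ma and L.~Ping. Orthogonal AMP. \emph{IEEE Access} 5, 2017.

\bibitem[MRZ17]{MRZ17} A.~Montanari, D.~Reichman and O.~Zeitouni. On the limitation of spectral methods: from the Gaussian hidden clique problem to rank one perturbations of Gaussian tensors. \emph{IEEE Trans. Inform. Theory} 63, 2017.

\bibitem[MV21]{MV21} A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.} 49:321--345, 2021.

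\bibitem[MW25]{MW25} A.~Montanari and A.~S. Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. \emph{Probab. Theory Related Fields} 191:181--233, 2025.

\bibitem[SW22]{SW22} T.~Schramm and A.~S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50:1833--1858, 2022.

\bibitem[SW25]{SoW25} Y.~Sohn and A.~S. Wein. Sharp phase transitions in estimation with low-degree polynomials. In \emph{STOC}, 891--902, 2025.

\bibitem[Wei25]{Wei25} A.~S. Wein. Computational complexity of statistics: new insights from low-degree polynomials. arXiv:2506.10748, 2025.

\bibitem[Zha26]{Zha26} Y.~Zhang. Eigenvalue and eigenvector approximation for random matrices using low-degree polynomials. arXiv:2609.28781, 2026.

\end{thebibliography}
}
\end{document}
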